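\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\one}{{\bf 1}}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Limit theory for averaged depth quantile functions of Euclidean and Hilbert space data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit distribution of averaged depth quantile functions is determined, without truncation and on the whole unit interval. Linear functionals converge for every distribution on a separable Hilbert space. Convergence to a Gaussian process holds in $L^p$ for every positive density on $\R^d$, and for Gaussian measures of full support in any dimension. The covariance contains a term that is missing from the original limit theorem.

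For continuous positive densities with a mild tail bound, a necessary and sufficient condition for convergence in the uniform norm is given. It always holds for a class of analytic densities that includes the finite normal mixtures, but it can fail for an infinitely differentiable density in the plane. A Bahadur-type representation of the individual depth quantile functions, valid also at non-unique minimizers, is obtained along the way.
\end{abstract}

\section{Introduction}
Depth quantile functions turn a data cloud into curves on the unit interval, which can be plotted and used for classification and anomaly detection. They were introduced by Chandler and Polonik (2021), referred to below as CP, with statement numbers taken from the arXiv version. Every pair of observations gives a curve, and in applications these are averaged so that every observation has one.

The main limit theorem for the averages is Theorem 8.3 of CP. It asserts convergence to a Gaussian process for data in $\R^d$, after restricting the anchor points to a ball and removing both ends of the unit interval. It needs smoothness and tail conditions, (A1) and (A2), and two transversality conditions, (A3) and (A4), for which only heuristic support is offered. The present work does the following:\\[5pt]
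(i) Find the limit of the averages for an arbitrary distribution on a separable Hilbert space, with no truncation and on all of $[0,1]$ (Theorem~\ref{general});\\[3pt]
(ii) Deduce a Gaussian limit in $L^p$, $p<\infty$, for every positive density, with no smoothness, tail or transversality condition (Corollary~\ref{examples});\\[3pt]
(iii) Give a necessary and sufficient condition for convergence in the uniform norm (Theorem~\ref{uniform});\\[3pt]
(iv) Verify this condition for analytic densities, and show by a counterexample that (A1) and (A2) alone do not give uniform convergence (Theorem~\ref{sharp});\\[3pt]
(v) Correct the limiting covariance (Proposition~\ref{variance});\\[3pt]
(vi) Remove (A3) and the exceptional neighborhoods of ties from the representation in Theorem 8.2 of CP (Theorem~\ref{bahadur}).\\[5pt]
The underlying idea is easy to describe. A depth is the smaller of two probabilities, and a depth quantile function is its increasing rearrangement. Both operations are Lipschitz and have one-sided directional derivatives, so a limit can be found without avoiding the places where the two probabilities tie. Ties produce a negative bias of order $n^{-1/2}$. In $L^p$ this is invisible unless it occurs on a set of quantile levels of positive measure. In the uniform norm a single level is enough to destroy convergence.

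The directional derivative of the rearrangement is the relative rearrangement of Mossino and Temam (1981). Delta methods for rearrangements of smooth functions are due to Chernozhukov et al.\ (2010, 2018), and flat pieces are studied by Jankowski and Wellner (2009) and Dette et al.\ (2026). Extrema of Gaussian processes arise from non-unique optimizers in Einmahl and Mason (1992), Mass\'e (2004), and Theorem 8.1 of CP. The later paper of Chandler and Polonik (2022) works with untruncated averages and refers to CP for the theory of the estimators. We know of no other limit theorem for these objects.

Section~\ref{defs} sets up the notation, section~\ref{results} states and discusses the results, and section~\ref{proofs} contains the proofs.

\section{Depth quantile functions and their averages}\label{defs}
Let $F$ be a Borel probability measure on a separable Hilbert space $\HH$ of dimension at least two, let $G$ be a probability measure on $\R$, and let $S\sim G$. Fix the angle $\alpha\in(0,\pi/2)$ between the axis and the surface of the cones. For $\ell=(m,u)$, with anchor point $m$ and unit vector $u$, write $z=m+tu+w$ with $w\perp u$, and put $H_\ell^\pm=\{\pm t\ge0\}$. For $s\ge 0$ the cone with tip $m+su$ is cut into
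\[
A_\ell(s)=\{t+\|w\|\cot\alpha\le s\}\cap H_\ell^+,\qquad B_\ell(s)=\{t+\|w\|\cot\alpha\le s\}\cap H_\ell^- .
\]
For $s<0$ let $A_{m,u}(s)=A_{m,-u}(-s)$ and $B_{m,u}(s)=B_{m,-u}(-s)$. On either half-line these sets grow with $|s|$. With $a_\ell(s)=F(A_\ell(s))$ and $b_\ell(s)=F(B_\ell(s))$, the depth function and the depth quantile function are
\[
d_\ell=\min(a_\ell,b_\ell),\qquad q_\ell(\delta)=\inf\{t\ge0:G(d_\ell\le t)\ge\delta\},\quad 0\le\delta\le1 .
\]
Let $\T_\ell(s)\subset\{A_\ell(s),B_\ell(s)\}$ be the set of minimizers. Given iid $X,X_1,X_2,\ldots$ from $F$, a hat means that $F$ is replaced by the empirical measure $F_n$ of $X_1,\ldots,X_n$. We write $\nu_n=\sqrt n(F_n-F)$ and $F\psi=\int\psi\,dF$.

Fix $x\in\HH$ and $K\in(0,\infty]$. Put $m_y=(x+y)/2$, $u_y=(x-y)/\|x-y\|$ and $\cY=\{y\ne x:\|m_y\|\le K\}$. For $y\in\cY$ the index $y$ stands for $\ell=(m_y,u_y)$. For $y\notin\cY$ all the sets are taken to be empty, so that $q_y=\wh q_y=0$. We study
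\[
Z_n=\sqrt n\,(\wh Q-Q),\qquad \wh Q=\frac1n\sum_{j=1}^n\wh q_{X_j},\qquad Q=\int q_y\,dF(y).
\]
Up to a uniform error $O(1/n)$, $\wh Q$ is the average $\wh q_{1,K}$ of CP, conditional on the first observation being $x$. The choice $K=\infty$ means no truncation.

For $\phi\in L^2(G)$ let $\phi^\uparrow$ be the quantile function of $\phi(S)$. We use the classical contraction property
\begin{equation}\label{contr}
\|\phi_1^\uparrow-\phi_2^\uparrow\|_{L^p[0,1]}\le\|\phi_1-\phi_2\|_{L^p(G)},\qquad p=2,\infty .
\end{equation}
If $t$ is an atom of $\phi(S)$, then $\phi^\uparrow=t$ on an interval $J_t$ of length $G(\phi=t)$. For $v\in L^2(G)$, the {\em relative rearrangement} $v_{*\phi}$ is defined on $J_t$ as the quantile function of $v(S)$ given $\phi(S)=t$, with $(0,1)$ mapped affinely onto $J_t$. Outside these intervals, $v_{*\phi}(\delta)=\E[v(S)\,|\,\phi(S)=\phi^\uparrow(\delta)]$.

\begin{lemma}\label{rearr}
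As $\lambda\downarrow0$, $\big((\phi+\lambda v)^\uparrow-\phi^\uparrow\big)/\lambda\to v_{*\phi}$ weakly in $L^2[0,1]$. If the law of $\phi(S)$ has no singular continuous part, the convergence is in norm.
\end{lemma}
The weak convergence is due to Mossino and Temam (1981). The norm statement is closely related to known facts on Wasserstein tangent cones; see Aussedat (2026), also for the different behavior of Cantor-type laws. We include a proof of both parts.

The results in the uniform norm use the following assumption, which is weaker than (A1) and (A2).\\[5pt]
{\bf (B1)} {\em $\HH=\R^d$, the distributions $F$ and $G$ have continuous positive densities $f$ and $g$, and $\sup_z\|z\|^{d-1+\epsilon}f(z)<\infty$ for some $\epsilon>0$.}

\begin{lemma}\label{basic}
Suppose that {\bf (B1)} holds.\\[3pt]
(a) For $s\ne0$, the derivatives $p^A_\ell(s)=|a_\ell'(s)|$ and $p^B_\ell(s)=|b_\ell'(s)|$ exist, are positive, and are jointly continuous in $(\ell,s)$.\\[3pt]
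(b) For $0<\delta<1$ there are unique $s^-<0<s^+$ with $d_\ell(s^-)=d_\ell(s^+)$ and $G([s^-,s^+])=\delta$. The common value is $q_\ell(\delta)$. With $s^\pm=0$ for $\delta=0$ and $s^\pm=\pm\infty$ for $\delta=1$, both $s^\pm$ and $q_\ell(\delta)$ are jointly continuous in $(\ell,\delta)$.\\[3pt]
(c) If $r,l>0$ and $a_\ell(r)=b_\ell(r)\le a_\ell(-l)$, then $b_\ell(-l)>a_\ell(r)$.
\end{lemma}

Under {\bf (B1)} and for $0<\delta<1$, let $\Psi_\ell(\delta)$ consist of the four functions
\begin{equation}\label{psi}
\psi=\gamma^-\one_{C^-_\ell(s^-)}+\gamma^+\one_{C^+_\ell(s^+)},\qquad C^-,C^+\in\{A,B\},
\end{equation}
where the weights $\gamma^\pm$ add up to one and are proportional to $g(s^\pm)/p_\ell^{C^\pm}(s^\pm)$. Put $\Psi_\ell(0)=\{0\}$ and $\Psi_\ell(1)=\{\one_{H^+_\ell},\one_{H_\ell^-}\}$. Then
\[
q_\ell(\delta)=\min_{\psi\in\Psi_\ell(\delta)}F\psi .
\]
We call $(\ell,\delta)$ a {\em tie} if this minimum is attained more than once. For $0<\delta<1$ this means that $a_\ell=b_\ell$ at $s^-$ or at $s^+$. If there is no tie, the minimizer is denoted by $\psi^*_{\ell,\delta}$. For $y\notin\cY$ we set $\Psi_y(\delta)=\{0\}$.

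\section{Large sample properties}\label{results}

\subsection{Results for individual depth quantile functions}
The last formula carries over to the sample, to first order.

\begin{theorem}\label{bahadur}
Suppose that {\bf (B1)} holds. For every compact set $\mathcal K\subset\R^d\times S^{d-1}\times[0,1]$ that contains no tie with $\delta=1$,
\[
\sup_{(\ell,\delta)\in\mathcal K}\Big|\,\wh q_\ell(\delta)-\min_{\psi\in\Psi_\ell(\delta)}F_n\psi\,\Big|=o_P(n^{-1/2}).
\]
\end{theorem}
{\sc Remark.} Theorem 8.2 of CP considers bounded $m$, $\delta\in[\epsilon,1-\epsilon]$, and $|a_\ell-b_\ell|\ge2\eta_n$ at both $s^\pm$, where $\eta_n\sqrt n\to\infty$. On that range the minimum is attained at $\psi^*_{\ell,\delta}$ with probability tending to one, so that $\sqrt n(\wh q_\ell-q_\ell)(\delta)=\nu_n(\psi^*_{\ell,\delta})+o_P(1)$. This recovers their representation, in which a sign and the order of the weights appear to be misprinted.

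\subsection{Averaged depth quantile functions: arbitrary distributions}
In this subsection $F$, $G$, $\alpha$, $x$ and $K$ are unrestricted.

\begin{proposition}\label{moments}
There is an absolute constant $c$ such that, for all $n$ and $p\ge1$, $\big(\E\sup_{0\le\delta\le1}|Z_n(\delta)|^p\big)^{1/p}\le c\sqrt p$.
\end{proposition}

Let $\B$ be an $F$-bridge, that is, a centered Gaussian process with covariance $F(\psi\psi')-F\psi\,F\psi'$, taken to be jointly measurable in the indices used below. Write $q_\cdot(\delta)$ for the function $y\mapsto q_y(\delta)$, and define
\begin{equation}\label{limit}
\B_y(s)=\min_{C\in\T_y(s)}\B(C),\qquad Z(\delta)=\B\big(q_\cdot(\delta)\big)+\int(\B_y)_{*d_y}(\delta)\,dF(y).
\end{equation}
Two further conditions decide the mode of convergence and the nature of the limit. In the second, sets that differ by an $F$-null set are identified.\\[5pt]
{\bf (B2)} {\em For $F$-almost every $y$, the law of $d_y(S)$ has no singular continuous part.}\\[5pt]
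{\bf (B3)} {\em For $F\otimes G$-almost every $(y,s)$, $\T_y(s)$ consists of one set $C_y^*(s)$. Moreover, $C^*_y(s)=C^*_y(s')$ for $F\otimes G\otimes G$-almost every $(y,s,s')$ with $d_y(s)=d_y(s')$.}\\[5pt]
The second half of {\bf (B3)} concerns only the atoms of $d_y(S)$. Under {\bf (B3)}, put
\begin{equation}\label{Gamma}
\Gamma_\delta(z)=q_z(\delta)+\int P\big(z\in C_y^*(S)\,\big|\,d_y(S)=q_y(\delta)\big)\,dF(y).
\end{equation}

\begin{theorem}\label{general}
(a) For every $\varphi\in L^2[0,1]$, $\int\varphi Z_n\to\int\varphi Z$ in distribution.\\[3pt]
(b) Under {\bf (B2)}, $Z_n\to Z$ in distribution in $L^p[0,1]$, for every $1\le p<\infty$.\\[3pt]
(c) $\E Z=0$ if and only if {\bf (B3)} holds. In that case $Z$ is Gaussian, with covariance $\Cov\big(\Gamma_\delta(X),\Gamma_{\delta'}(X)\big)$.
\end{theorem}

\begin{corollary}\label{examples}
Let $G$ have a Lebesgue density.\\[3pt]
(a) Suppose that $F$ has a density on $\R^d$ that is almost everywhere positive on an open convex set $U$, possibly $\R^d$, and zero outside $U$. Then {\bf (B2)} and {\bf (B3)} hold for every $x\in U$.\\[3pt]
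(b) If $F$ is Gaussian with support $\HH$, they hold for $F$-almost every $x$.\\[3pt]
(c) If $F$ is a finite mixture of log-concave measures, {\bf (B2)} holds for every $x$.\\[3pt]
In cases (a) and (b), $Z_n$ thus has a centered Gaussian limit in every $L^p[0,1]$, $p<\infty$.
\end{corollary}
{\sc Remarks.} (i) Part (a) of the theorem holds jointly for several $\varphi$, by the Cram\'er--Wold device. The corollary covers the uniform $G$ used in the applications of CP, which (A1) excludes.

(ii) Let $F$ be the equal mixture of the uniform distributions on two distant balls, and let $K=\infty$ and $g>0$. If $x$ lies in one ball and $y$ in the other, then $a_y(s)=b_y(s)=\frac12$ for large $|s|$. Here $Z_n$ converges, but the limit is not centered.

\subsection{Averaged depth quantile functions: the uniform norm}
Under {\bf (B1)}, let $T(\delta)$ be the set of $y\in\cY$ for which $(m_y,u_y,\delta)$ is a tie. If $F(T(\delta))=0$, we use the following version of (\ref{Gamma}):
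\[
\Gamma_\delta(z)=q_z(\delta)+\int\psi^*_{y,\delta}(z)\,dF(y).
\]
By $D(I)$ we mean the Skorokhod space of left-continuous functions with right limits.

\begin{theorem}\label{uniform}
Suppose that {\bf (B1)} holds, and let $x\in\R^d$ and $K\in(0,\infty]$. For every $\delta\in[0,1]$, $\E Z_n(\delta)\to-\beta(\delta)\le0$, where $\beta(\delta)>0$ if and only if $F(T(\delta))>0$. For a compact interval $I\subset[0,1]$ of positive length, the following are equivalent:\\[3pt]
{\bf (i)} $F(T(\delta))=0$ for every $\delta\in I$.\\[3pt]
{\bf (ii)} $\sup_{\delta\in I}|Z_n(\delta)-\nu_n(\Gamma_\delta)|=o_P(1)$, and $Z_n$ converges weakly in $\ell^\infty(I)$ to a centered Gaussian process with continuous paths and covariance $\Cov\big(\Gamma_\delta(X),\Gamma_{\delta'}(X)\big)$.\\[3pt]
{\bf (iii)} The sequence $(Z_n)$ is tight in $D(I)$.
\end{theorem}
{\sc Discussion of {\bf (i)}.} The levels $0$ and $1$ cause no difficulty: $T(0)$ is empty, and $T(1)$ meets each ray from $x$ at most once. Assumption (A4) of CP makes the ties at a given level isolated on each line, so it implies {\bf (i)} on the range considered there. Assumption (A3) is not needed.

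The covariance stated in Theorem 8.3 of CP is that of $q_X(\delta)$ alone. Their proof discards a $U$-process as degenerate, but its kernel is centered in only one of the two arguments. The other projection is the second term of $\Gamma_\delta$. The next result shows that the omission matters for every pair $F,G$ admitted there.

\begin{proposition}\label{variance}
Under {\bf (B1)} there are $K>0$ and $\delta\in(0,1)$ such that, for all sufficiently large $\|x\|$, {\bf (i)} holds on an interval around $\delta$ and
$\Var\,\Gamma_\delta(X)>\Var\,q_X(\delta)$.
\end{proposition}

One would like {\bf (i)} to be automatic, at least for almost every $x$. This is true for analytic densities and false for smooth ones.

\begin{theorem}\label{sharp}
(a) In addition to {\bf (B1)}, let $g$ be real analytic, and let $f$ extend holomorphically to a complex strip around $\R^d$, with
\[
\int_{\R^d}\sup\{|f(z+\zeta)|:\zeta\in\mathbb C^d,\ \|\zeta\|<c\}\,dz<\infty\quad\text{for some }c>0.
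\]
Then {\bf (i)} holds on $I=[0,1]$, for every $x$ and $K$.\\[3pt]
(b) Let $d=2$. For every $\alpha$, every continuous positive density $g$ and every $\delta_0\in(0,1)$, there are a positive $C^\infty$ density $f$, proportional to $e^{-\|z\|^2}$ outside a compact set, and a nonempty open set of points $x$, such that $F(T(\delta_0))>0$ for every $K$. For these $x$, $(Z_n)$ is not tight in $D(I)$ for any $I$ containing $\delta_0$.
\end{theorem}
{\sc Remarks.} (i) Part (a) applies to finite mixtures of nondegenerate normal or $t$ densities, with $G$ normal, for instance. The density in part (b) satisfies the requirements of (A1) and (A2).

(ii) Two questions remain open. We do not know whether an example as in (b) exists for $d\ge3$. Nor do we know the exact condition that should replace {\bf (B2)} in Theorem~\ref{general}(b).

\section{Proofs}\label{proofs}
With $\Delta_n(y,\delta)=\sqrt n(\wh q_y-q_y)(\delta)$, all the proofs about averages start from
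\begin{equation}\label{dec}
Z_n(\delta)=\nu_n\big(q_\cdot(\delta)\big)+\int\Delta_n(y,\delta)\,dF_n(y).
\end{equation}
The second term is treated as a nonlinear function of $\nu_n$, by means of the extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1). It says that if $\xi_n$ converges weakly to a separable $\xi$ with values in a set $\mathbb D_0$, and $\Phi_n(h_n)\to\Phi(h)$ whenever $h_n\to h\in\mathbb D_0$, also along subsequences, then $\Phi_n(\xi_n)$ converges weakly to $\Phi(\xi)$. We also use the following consequence of (\ref{contr}):
\begin{equation}\label{swap}
\text{replacing one point of $F_n$ changes $\Delta_n(y,\delta)$ by at most $n^{-1/2}$.}
\end{equation}

\subsection{Proofs of Proposition~\ref{moments}, Theorem~\ref{general} and Corollary~\ref{examples}}

{\sc Proof of Proposition~\ref{moments}.} For a nested class of sets, the Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990) gives $P(\sup_C|\nu_n(C)|>t)\le2e^{-2t^2}$. The $p$-th moment norm of this supremum is therefore $O(\sqrt p)$. By (\ref{contr}), $\sup_\delta|\Delta_n(y,\delta)|$ is bounded by the supremum of $|\nu_n|$ over the sets $A_y(s),B_y(s)$, which form four nested classes. By (\ref{swap}), the resulting bound persists for $y=X_j$. Finally,
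\[
\nu_n(q_\cdot(\delta))=\int_0^1\nu_n\big(\{y:q_y(\delta)>t\}\big)\,dt,
\]
and for each $t$ these sets are nested in $\delta$. Apply Minkowski's inequality in (\ref{dec}).\done

{\sc Proof of Theorem~\ref{general}.} We first replace $dF_n(y)$ by $dF(y)$ in (\ref{dec}). Consider the elements $\xi_j=\Delta_n(X_j,\cdot)-\int\Delta_n(y,\cdot)\,dF(y)$ of $L^2[0,1]$. By the preceding proof, $\E\|\xi_j\|_2^2=O(1)$. Define $\xi_1',\xi_2'$ in the same way, but with $X_1,X_2$ replaced by independent copies inside $F_n$. Given this modified sample, $\xi_1'$ and $\xi_2'$ are independent and centered. By (\ref{swap}), $\|\xi_j-\xi_j'\|_2\le4n^{-1/2}$. Hence $\E\langle\xi_1,\xi_2\rangle=O(n^{-1/2})$, and by exchangeability
\begin{equation}\label{decouple}
\E\Big\|\frac1n\sum_{j=1}^n\xi_j\Big\|_2^2=O(n^{-1/2}).
\end{equation}

Next let $\cH=L^2[0,1]\oplus L^2(F\otimes G)\oplus L^2(F\otimes G)$, and define a bounded measurable map $W:\HH\to\cH$ by
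\[
W(z)=\big(q_z,\ (y,s)\mapsto\one_{A_y(s)}(z),\ (y,s)\mapsto\one_{B_y(s)}(z)\big).
\]
By the central limit theorem in a separable Hilbert space, $\nu_n(W)$ converges in distribution to a centered Gaussian element $\B(W)$. Its coordinates provide the measurable version of $\B$ used in (\ref{limit}). For $h=(\zeta,v^A,v^B)\in\cH$, put
\[
\Phi_n(h)=\zeta+\int\sqrt n\,\Big[\min\Big(a_y+\frac{v_y^A}{\sqrt n},\,b_y+\frac{v_y^B}{\sqrt n}\Big)^{\!\uparrow}-d_y^\uparrow\Big]dF(y).
\]
By (\ref{dec}) and (\ref{decouple}), $\|Z_n-\Phi_n(\nu_n(W))\|_2=o_P(1)$. By (\ref{contr}), the maps $\Phi_n:\cH\to L^2[0,1]$ are Lipschitz with constant $\sqrt3$.

Let $\underline v_y(s)$ be the minimum, and $\overline v_y(s)$ the mean, of the values $v^A_y(s),v^B_y(s)$ that belong to minimizers at $(y,s)$. For almost every $y$, dominated convergence gives
\[
\sqrt n\,\big[\min(a_y+v^A_y/\sqrt n,\,b_y+v_y^B/\sqrt n)-d_y\big]\to\underline v_y\quad\text{in }L^2(G).
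\]
Now use (\ref{contr}), Lemma~\ref{rearr}, and dominated convergence in $y$. This yields
\[
\Phi_n(h)\to\Phi(h):=\zeta+\int(\underline v_y)_{*d_y}\,dF(y)
\]
weakly in $L^2[0,1]$, and in norm under {\bf (B2)}. By the Lipschitz bound, $h$ may be replaced on the left by $h_n\to h$. Since $\Phi(\B(W))=Z$, we obtain (a), and also (b) for $p\le2$. A set that is compact in $L^2$ and bounded in $L^\infty$ is compact in $L^p$ for $2<p<\infty$. Together with Proposition~\ref{moments}, this gives tightness in $L^p$ and completes (b).

For (c), define the bounded linear map
\[
L(h)=\zeta+\int\E\big[\overline v_y(S)\,\big|\,d_y(S)=q_y(\cdot)\big]\,dF(y).
\]
Let $\cH_0$ be the closed subspace on which $v^A=v^B$ almost everywhere on $\{a=b\}$, and $\overline v_y(s)=\overline v_y(s')$ for almost every $(y,s,s')$ with $d_y(s)=d_y(s')$. We have $\underline v\le\overline v$, and the mean of an increasing function over an initial segment is at most its overall mean. Hence
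\[
\int_0^\delta\Phi(h)\le\int_0^\delta L(h),\qquad0\le\delta\le1 .
\]
Equality at $\delta=1$ forces $\underline v=\overline v$. Equality for all $\delta$ then forces $\overline v_y$ to be constant on each level set of $d_y$ of positive measure. So equality holds for all $\delta$ exactly when $h\in\cH_0$. As $\E L(\B(W))=0$, it follows that $\E Z=0$ if and only if $\B(W)\in\cH_0$ almost surely.

The elements $\B(W)$ and $W(X)$ have the same covariance operator, and $\E W(X)=(Q,a,b)\in\cH_0$. The last condition is thus equivalent to $W(X)\in\cH_0$ almost surely, which is {\bf (B3)} by Fubini's theorem. In that case $Z=L(\B(W))$ is Gaussian, with the covariance of $L(W(X))=\Gamma_\cdot(X)$.\done

{\sc Proof of Corollary~\ref{examples}.} A monotone function maps Lebesgue measure, restricted to the set where its derivative exists and is nonzero, to an absolutely continuous measure. Also, the law of $d_y(S)$ is dominated by the sum of the laws of $a_y(S)$ and $b_y(S)$. For {\bf (B2)} it therefore suffices that $a_y$ and $b_y$ have nonzero derivatives almost everywhere outside finitely many intervals on which they are constant. By symmetry we consider $s>0$.

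(a) We may assume $y\in U$, so that $m_y\in U$. By Fubini's theorem, formula (\ref{deriv}) below holds for almost every $s$. The function $t+\|w\|\cot\alpha$ maps each of the convex sets $U\cap\{\pm t>0\}$ onto an interval. So $a_y$ and $b_y$ have almost everywhere positive derivatives until they reach the mass of the half-space containing their sets, and are constant afterwards. This proves {\bf (B2)}.

The only possible atom of $d_y(S)$ is $\min(F(H_y^+),F(H_y^-))$. These two masses agree for at most one $y\in U$ on each ray from $x$. If they differ, every minimizer at that level equals the lighter half-space up to a null set. This is the second half of {\bf (B3)}.

For the first half, fix $u$, and write the anchor point as $x-\rho u$ and the tip as $x+\tau u$, so that $s=\tau+\rho$. For fixed $\tau$ and fixed sign of $s$ the cone is fixed, and moving the anchor point within $U$ transfers positive mass between $A$ and $B$. So $a=b$ for at most one $\rho$. The set $\{a=b\}$ is thus null in the $(\rho,\tau)$-plane, and hence in the $(\rho,s)$-plane. Integrate over $u$.

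(c) We have $\theta A_y(s)+(1-\theta)A_y(s')\subset A_y(\theta s+(1-\theta)s')$ for $0<\theta<1$, and likewise for $B_y$. For a log-concave measure, $a_y$ and $b_y$ are therefore log-concave and nondecreasing. Such a function has an almost everywhere positive derivative on one interval and is constant on either side of it. Finite sums of such functions have the required property.

(b) Gaussian measures are log-concave (Borell, 1974), and full support makes $a_y,b_y$ strictly increasing. So $d_y(S)$ has a density, and only the first half of {\bf (B3)} remains. We may take $K=\infty$. Fix $s>0$ and a nonzero $v$ in the Cameron--Martin space. Let $N$ be the set of $(x,y)$ for which $a_y(s)=b_y(s)$ and the angle between $u_y$ and $v$ is less than $\alpha$.

Shifting both $x$ and $y$ by $\theta v$ preserves $u_y$ and shifts the two sets by $\theta v$. By the Cameron--Martin formula, $F(A_y(s)+\theta v)-F(B_y(s)+\theta v)$ is analytic in $\theta$. Under the angle condition it tends to $-1$ as $\theta\to\infty$, since $B_y(s)+\theta v$ exhausts $\HH$. So $N$ meets every line parallel to $(v,v)$ in a countable set. Fubini's theorem shows that almost every translate $N+\theta(v,v)$ is $F\otimes F$-null, and then so is $N$, by quasi-invariance. Let $v$ run through a countable set that is dense in $\HH$, and integrate over $s$.\done

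\subsection{Proofs of Theorems~\ref{bahadur} and \ref{uniform} and Proposition~\ref{variance}}
Assume {\bf (B1)}. Let $\D$ consist of all the sets $A_\ell(s),B_\ell(s)$, the closed half-spaces and $\emptyset$. These are semialgebraic sets of bounded complexity, so $\D$ is a VC-class and is Donsker. The limit $\B$ lies in the space $\mathbb D_0$ of bounded functions on $\D$ that vanish at $\emptyset$ and are uniformly continuous for the pseudometric $F(C\,\Delta\,C')$. Functions on $\D$ are extended linearly to the functions (\ref{psi}). Since their boundaries are null, the sets $A_\ell(s),B_\ell(s)$ are continuous in this pseudometric for $s\ne0$, and tend to half-spaces as $s\to\pm\infty$.

\begin{lemma}\label{determ}
Let $P_n$ be probability measures such that $h_n=\sqrt n(P_n-F)$ converges uniformly on $\D$ to $h\in\mathbb D_0$, and let hats refer to $P_n$. Let $(\ell_n,\delta_n)\to(\ell,\delta)$.\\[3pt]
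(a) Unless $(\ell,\delta)$ is a tie with $\delta=1$, $\sqrt n\big(\wh q_{\ell_n}(\delta_n)-\min_{\psi\in\Psi_{\ell_n}(\delta_n)}P_n\psi\big)\to0$.\\[3pt]
(b) If $(\ell,\delta)$ is not a tie, $\sqrt n(\wh q_{\ell_n}-q_{\ell_n})(\delta_n)\to h(\psi^*_{\ell,\delta})$.\\[3pt]
(c) In all cases, $\sqrt n(\wh q_\ell-q_\ell)(\delta)\to\min\{h(\psi):\psi\in\Psi_\ell(\delta),\ F\psi=q_\ell(\delta)\}$.
\end{lemma}
{\sc Proof.} Write $q_n=q_{\ell_n}(\delta_n)$, let $s_n^\pm$ be the corresponding endpoints, and put $\wh d_n=\wh d_{\ell_n}$.

Suppose first that $0<\delta<1$. Passing to a subsequence, we may assume that
\[
\sqrt n\,\big[P_n(C_{\ell_n}(s_n^\pm))-q_n\big]\to e^{\pm,C}\in(-\infty,\infty],\qquad C\in\{A,B\}.
\]
For each sign at least one of the two limits is finite. Put $p^{\pm,C}=p_\ell^C(s^\pm)$. Lemma~\ref{basic} and the continuity of $h$ give, for every real $\sigma$,
\[
\sqrt n\,\big[\wh d_n(s_n^\pm\pm\sigma/\sqrt n)-q_n\big]\to\min_C\,(e^{\pm,C}+\sigma p^{\pm,C}).
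\]
The limit is continuous and strictly increasing in $\sigma$, with inverse $\sigma^\pm(\tau)=\max_C(\tau-e^{\pm,C})/p^{\pm,C}$. As $\wh d_n$ is monotone on each half-line, $\{\wh d_n\le q_n+\tau/\sqrt n\}$ is an interval with endpoints $s_n^\pm\pm(\sigma^\pm(\tau)+o(1))/\sqrt n$. Consequently,
\[
\sqrt n\,\big[G(\wh d_n\le q_n+\tau/\sqrt n)-\delta_n\big]\to\max_{C^-,C^+}\sum_\pm g(s^\pm)\,\frac{\tau-e^{\pm,C^\pm}}{p^{\pm,C^\pm}} .
\]
The right side is strictly increasing in $\tau$ and vanishes at
\[
\tau_0=\min_{C^-,C^+}\big(\gamma^-e^{-,C^-}+\gamma^+e^{+,C^+}\big),
\]
with the weights of (\ref{psi}). Hence $\sqrt n(\wh q_{\ell_n}(\delta_n)-q_n)\to\tau_0$. The weights converge to positive limits, so also $\sqrt n(\min_\psi P_n\psi-q_n)\to\tau_0$. This proves (a). In the situations of (b) and (c), $e^{\pm,C}$ equals $h(C_\ell(s^\pm))$ if this set is a minimizer, and $\infty$ otherwise, which proves these two parts.

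Now let $\delta\in\{0,1\}$. We have $\wh q_{\ell_n}(0)=0$ and $\wh q_{\ell_n}(1)=\min(P_n(H_{\ell_n}^+),P_n(H_{\ell_n}^-))$. This gives (c) and disposes of the terms with $\delta_n\in\{0,1\}$. So assume that $0<\delta_n<1$ and that $(\ell,\delta)$ is not a tie. Let $s_n\to0$ if $\delta=0$, and $|s_n|\to\infty$ if $\delta=1$. For large $n$, the measures $P_n$ and $F$ have the same minimizer at $s_n$. It tends to $\emptyset$ in the first case and to the lighter half-space in the second. Thus
\begin{equation}\label{ends}
\sqrt n(\wh d_n-d_{\ell_n})(s_n)\to h(\psi^*_{\ell,\delta}).
\end{equation}
By monotonicity and $g>0$, for any $s_n^-<t_n^-<0<t_n^+<s_n^+$,
\[
\min_\pm\wh d_n(t_n^\pm)\le\wh q_{\ell_n}(\delta_n)\le\max_\pm\wh d_n(s_n^\pm).
\]
Choose $t_n^\pm$ so close to $s_n^\pm$ that $d_{\ell_n}(t_n^\pm)=q_n+o(n^{-1/2})$. Then (\ref{ends}) gives (b). Since $\min_\psi P_n\psi$ lies between the two numbers $\wh d_n(s_n^\pm)$, it also gives (a).\done

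{\sc Proof of Theorem~\ref{bahadur}.} By compactness, the convergence in Lemma~\ref{determ}(a) is uniform on $\mathcal K$. Apply the extended continuous mapping theorem.\done

{\sc Proof of Theorem~\ref{uniform}.} By (\ref{dec}) and (\ref{swap}),
\[
\E Z_n(\delta)=\E\Delta_n(X_1,\delta)=\int\E\Delta_n(y,\delta)\,dF(y)+O(n^{-1/2}).
\]
Lemma~\ref{determ}(c), with the moment bounds from the proof of Proposition~\ref{moments}, shows that this tends to
\[
-\beta(\delta)=\int\E\min\{\B(\psi):\psi\in\Psi_y(\delta),\ F\psi=q_y(\delta)\}\,dF(y).
\]
The integrand is zero if there is no tie. At a tie, two minimizers have the same mean and differ on a set of positive measure. The corresponding values of $\B$ then have a nondegenerate difference, and the integrand is negative. This proves the first assertion.

{\bf (i)}$\Rightarrow${\bf (ii)}. The functions $q_\cdot(\delta)$ increase with $\delta$, so they form a VC-subgraph class, whose union with $\D$ is Donsker. Take $P_n$, $h_n$, $h$ as in Lemma~\ref{determ}, and let $\Delta_n$ refer to $P_n$. Then $P_n\to F$ weakly, because $\D$ contains the half-spaces, and $\Delta_n$ is uniformly bounded by (\ref{contr}). Let $\delta_n\to\delta\in I$. By Lemma~\ref{determ}(b), $\Delta_n(y_n,\delta_n)\to h(\psi^*_{y,\delta})$ whenever $y_n\to y$ and $y$ lies outside the $F$-null set $T(\delta)\cup\{x\}\cup\{\|m_y\|=K\}$. Therefore
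\[
\int\Delta_n(y,\delta_n)\,dP_n(y)\to\Lambda h(\delta):=\int h(\psi^*_{y,\delta})\,dF(y).
\]
As this holds for every convergent sequence $\delta_n$, the function $\Lambda h$ is continuous and the convergence is uniform on $I$. Also $\Lambda h_n\to\Lambda h$ uniformly. By the extended continuous mapping theorem and (\ref{dec}), uniformly on $I$,
\[
Z_n(\delta)=\nu_n(q_\cdot(\delta))+\Lambda\nu_n(\delta)+o_P(1)=\nu_n(\Gamma_\delta)+o_P(1).
\]
This converges weakly to $\B(q_\cdot(\delta))+\Lambda\B(\delta)$. The paths of the limit are continuous, since $\delta\mapsto q_\cdot(\delta)$ is continuous in $L^2(F)$. The multivariate central limit theorem identifies its law.

The implication {\bf (ii)}$\Rightarrow${\bf (iii)} is clear.

{\bf (iii)}$\Rightarrow${\bf (i)}. Almost surely, for each $j$, the observations enter the cones on the line through $x$ and $X_j$ one at a time. As $g>0$, the function $\wh q_{X_j}$ then takes all the values $0,1/n,\ldots$ up to its maximum. Since $Q$ is continuous, the jumps of $Z_n$ are at most $n^{-1/2}$. A subsequential limit $Z'$ in $D(I)$ therefore has continuous paths (Billingsley, 1999, Theorem 13.4). By Proposition~\ref{moments}, $\E\sup_I|Z'|<\infty$ and $\E Z'(\delta)=-\beta(\delta)$ for all $\delta\in I$. So $\beta$ is continuous on $I$.

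On the other hand, Corollary~\ref{examples}(a), Theorem~\ref{general} and Proposition~\ref{moments} give $\int\varphi\beta=-\lim\E\int\varphi Z_n=0$ for all $\varphi\in L^2[0,1]$. Thus $\beta=0$ almost everywhere, and hence everywhere on $I$.\done

{\sc Proof of Proposition~\ref{variance}.} Choose a ball $O=\{\|z\|\le R\}$ with $0<F(O)<1/3$, and let $K=R/2$. By Lemma~\ref{basic}(b) and compactness, there is $\delta\in(0,\frac12)$ with the following property. For $\|m\|\le K$, all $u$ and all levels up to $2\delta$, the only minimizers at $s^\pm$ are the sets $A_\ell(s^\pm)$, and they lie in $O$. In particular, there are no ties at these levels.

Write $\Gamma_\delta=V_1+V_2$ with $V_1(z)=q_z(\delta)$. Both terms have mean $Q(\delta)>0$. The function $V_2$ vanishes outside $O$, and for $\|x\|>2R$ the function $V_1$ vanishes on $O$. By the Cauchy--Schwarz inequality,
\[
\Var(V_1+V_2)-\Var\,V_1=FV_2^2-3Q(\delta)^2\ge\big(F(O)^{-1}-3\big)Q(\delta)^2>0 .
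\]
\done

\subsection{Proof of Theorem~\ref{sharp}}
{\sc Proof of (a).} Fix $u$ and $0<\delta<1$. For $\rho\in\R$ let the index $\rho$ stand for $\ell=(x+\rho u,u)$. Let $N$ be the closed set of $\rho$ with $a_\rho(s^+)=b_\rho(s^+)$. We show that $N$ is discrete. The same then holds for $s^-$ by symmetry, and polar coordinates around $x$ give $F(T(\delta))=0$.

For $r>0$,
\[
a_\rho(r)=r^d\int_{A_{0,u}(1)}f(x+\rho u+rz)\,dz,
\]
and $a_\rho(r)+b_\rho(r)$ is the integral of $f(x+(\rho+r)u+\cdot)$ over a fixed cone. Both are analytic in $(\rho,r)$ by the hypothesis on $f$, and so is $a_\rho(-l)$ in $(\rho,l)$. By Lemma~\ref{basic}(c), for $\rho\in N$ the only minimizer at $s^-$ is $A_\rho(s^-)$. So $(r,l)=(s^+,-s^-)$ solves
\begin{equation}\label{AA}
a_\rho(r)=a_\rho(-l),\qquad G([-l,r])=\delta .
\end{equation}
The Jacobian of this system in $(r,l)$ is $p_\rho^A(r)g(-l)+p_\rho^A(-l)g(r)>0$.

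Suppose that $\rho_0$ is an accumulation point of $N$. Near $\rho_0$, (\ref{AA}) has a locally unique analytic solution $(r(\rho),l(\rho))$, which agrees with $(s^+,-s^-)$ on $N$ by continuity. The analytic function $(a_\rho-b_\rho)(r(\rho))$ therefore vanishes identically near $\rho_0$. By Lemma~\ref{basic}(b) and (c), all these $\rho$ belong to $N$. So the accumulation points of $N$ form an open and closed subset of $\R$. It is not all of $\R$, because for large $\rho$ we have $b_\rho(s)\ge b_\rho(0)>\frac12$ for all $s>0$. Hence it is empty.\done

For part (b) we build a density for which one tie persists under all small motions of the line. The tool is the following lemma, proved in section~\ref{misc}.

\begin{lemma}\label{bump}
Let $e_0\in\R^2$ be a unit vector, $\xi_0\in\R$, and $L=\{z:\langle z,e_0\rangle=\xi_0\}$. Let $V\subset L$ be nonempty, bounded, relatively open, and symmetric about the foot $\xi_0e_0$ of $L$. Let $\varphi$ be real analytic near $\xi_0$, with $\varphi'(\xi_0)>0$. Then there is a $C^\infty$ function $\kappa$, compactly supported in any prescribed neighborhood of $V$, such that $\int\kappa=0$, $\kappa\ge0$ on $L$, and
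\[
\int_{\langle z,e\rangle\le\xi}\kappa(z)\,dz=\varphi(\xi)-\varphi(\xi_0)
\]
for all unit vectors $e$ near $e_0$ and all $\xi$ near $\xi_0$.
\end{lemma}

{\sc Proof of (b).} Choose $0<r<l$ with $l\cos2\alpha<r$ and $G([-l,r])=\delta_0$. This is possible by fixing $l/r$ slightly above one and scaling. Let $\ell=(m,u)$ range over a small neighborhood of $\ell_0=(0,(1,0))$, and write
\[
A^+=A_\ell(r),\qquad B^+=B_\ell(r),\qquad A^-=A_\ell(-l).
\]
We shall arrange that these three sets have equal mass for all such $\ell$.

Let $u^\perp$ be $u$ rotated by a right angle, $m_1=\langle m,u\rangle$ and $m_2=\langle m,u^\perp\rangle$. The cone $A^+\cup B^+$ is the intersection of the two half-planes
\[
\langle z,u\sin\alpha\pm u^\perp\cos\alpha\rangle\le\xi_\pm:=(r+m_1)\sin\alpha\pm m_2\cos\alpha .
\]
The triangle $A^-$ is the part of $\{\langle z,u\rangle\le m_1\}$ on which
\[
\langle z,-u\sin\alpha\pm u^\perp\cos\alpha\rangle\le\eta_\pm:=(l-m_1)\sin\alpha\pm m_2\cos\alpha .
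\]
Note that
\begin{equation}\label{rel}
\begin{gathered}
\xi_++\xi_-=2(r+m_1)\sin\alpha,\qquad\eta_++\eta_-=2(l-m_1)\sin\alpha,\\
\eta_\pm+\xi_\mp=(r+l)\sin\alpha .
\end{gathered}
\end{equation}
Below, $\simeq$ denotes equality up to an additive constant that does not depend on $\ell$.

We start from a positive, smooth, radially nonincreasing function $f_0$ that equals $e^{-\|z\|^2}$ far out and equals $1$ on a disc $\{\|z\|\le R\}$ containing both triangles in its interior. Then $\int_{A^\pm}f_0\simeq0$. By rotation invariance, the integral of $f_0$ over $A^+\cup B^+$ is a function of $(\xi_+,\xi_-)$. Its derivative in $\xi_+$ is the line integral of $f_0$ along the corresponding edge of the cone. Writing $f_0(z)=\mu([\|z\|,\infty))$, with $\mu$ a probability measure on $[R,\infty)$, this line integral is
\[
\text{(distance from the tip to the foot of the edge)}+\int\sqrt{\varrho^2-\xi_+^2}\;d\mu(\varrho).
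\]
The first term is affine in $(\xi_+,\xi_-)$ and the second is analytic in $\xi_+$. The same holds for the other edge. So the integral over the cone is a multiple of $\xi_+\xi_-$ plus analytic functions of $\xi_+$ and of $\xi_-$ alone. Since $2\xi_+\xi_-=(\xi_++\xi_-)^2-\xi_+^2-\xi_-^2$, (\ref{rel}) gives analytic functions $W_0,W_\pm$ with
\[
\int_{B^+}f_0\simeq W_0(m_1)+W_+(\xi_+)+W_-(\xi_-).
\]

Next we add six functions from Lemma~\ref{bump}, with small supports placed as follows in the configuration $\ell_0$.
\begin{itemize}
\item Two, with profiles $\varphi_\pm(\xi_\pm)$, sit at the feet $r\sin\alpha\,(\sin\alpha,\pm\cos\alpha)$. These are interior points of the lateral edges of $A^+$.
\item One, with profile $\varphi_0(m_1)$, sits at the origin, on the base common to the three sets.
\item One, with profile $\chi_0(m_1)$, sits at the pair of points $(0,\pm c)$, where $r\tan\alpha<c<l\tan\alpha$. These lie on the base of $A^-$ and outside $A^+\cup B^+$.
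\item Two, with profiles $\chi_\pm(\eta_\pm)$, sit at the feet $l\sin\alpha\,(-\sin\alpha,\pm\cos\alpha)$. These are interior points of the lateral edges of $A^-$. They lie in the interior of $B^+$, because $l\cos2\alpha<r$.
\end{itemize}
Each of the six has integral zero. The resulting function $f_1$ therefore satisfies
\begin{align*}
\textstyle\int_{A^+}f_1&\simeq\varphi_+(\xi_+)+\varphi_-(\xi_-)-\varphi_0(m_1),\\
\textstyle\int_{B^+}f_1&\simeq\varphi_0(m_1)+W_0(m_1)+W_+(\xi_+)+W_-(\xi_-),\\
\textstyle\int_{A^-}f_1&\simeq\varphi_0(m_1)+\chi_0(m_1)+\chi_+(\eta_+)+\chi_-(\eta_-).
\end{align*}
We choose
\begin{align*}
\varphi_\pm(t)&=W_\pm(t)+Mt,&\varphi_0(t)&=Mt\sin\alpha-\tfrac12W_0(t),\\
\chi_\pm(t)&=W_\mp\big((r+l)\sin\alpha-t\big)+Mt,&\chi_0(t)&=2Mt\sin\alpha+W_0(t).
\end{align*}
For large $M$ all six derivatives are positive at the relevant points, as Lemma~\ref{bump} requires. By (\ref{rel}),
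\[
\int_{A^+}f_1\simeq\int_{B^+}f_1\simeq\int_{A^-}f_1 .
\]

Let $\Sigma$ be the union of the boundaries of the three sets for $\ell=\ell_0$. Each of the six supports meets $\Sigma$ only along its own line, so $f_1>0$ on $\Sigma$. Thus $\{f_1\le0\}$ is a compact set disjoint from $\Sigma$. Adding a smooth nonnegative function with compact support disjoint from $\Sigma$ changes the three integrals only by constants, for $\ell$ near $\ell_0$. We add one such function to make $f_1$ positive everywhere. We add three more, inside $A^+$, $B^+\setminus A^-$ and $A^-\setminus B^+$, to make the three integrals equal. Normalizing gives a density $f$ with
\[
a_\ell(r)=b_\ell(r)=a_\ell(-l)\qquad\text{for all $\ell$ near $\ell_0$.}
\]
By Lemma~\ref{basic}(b) and (c), $s^+=r$ and $s^-=-l$ at level $\delta_0$, and $(\ell,\delta_0)$ is a tie.

Finally, if $x$ is near $(1,0)$ and $y$ is near $-x$, then $(m_y,u_y)$ is near $\ell_0$ and $\|m_y\|\le K$. So $T(\delta_0)$ contains a neighborhood of $-x$, and Theorem~\ref{uniform} applies.\done

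\subsection{Proofs of the technical lemmas}\label{misc}
{\sc Proof of Lemma~\ref{rearr}.} For $0<\delta<1$,
\[
\int_0^\delta\phi^\uparrow=\min\Big\{\int\phi\,\xi\,dG:\ 0\le\xi\le1,\ \int\xi\,dG=\delta\Big\}.
\]
The set $\Xi$ of minimizers consists of the admissible $\xi$ that equal $1$ on $\{\phi<\phi^\uparrow(\delta)\}$ and $0$ on $\{\phi>\phi^\uparrow(\delta)\}$. If $\xi_\lambda$ is a minimizer for $\phi+\lambda v$, then
\[
\int v\,\xi_\lambda\,dG\le\frac1\lambda\int_0^\delta\big[(\phi+\lambda v)^\uparrow-\phi^\uparrow\big]\le\min_{\xi\in\Xi}\int v\,\xi\,dG=\int_0^\delta v_{*\phi}.
\]
Every weak limit point of $\xi_\lambda$ lies in $\Xi$, so the middle term converges to the right side. The difference quotients are bounded in $L^2$ by (\ref{contr}), and weak convergence follows.

The difference quotients, and hence their weak limits, are contractions as functions of $v$. For norm convergence we may thus assume that $v$ takes finitely many values $v_i$. The quotients are then uniformly bounded, and almost everywhere convergence suffices. Put $D_i(t)=G(\phi\le t,\,v=v_i)$ and $D=\sum_iD_i$, so that
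\[
G(\phi+\lambda v\le t+\lambda\tau)=\sum_iD_i\big(t+\lambda(\tau-v_i)\big).
\]
If $t$ is an atom, this tends to $G(\phi<t)+G(\phi=t,\,v\le\tau)$, which gives the convergence at all but finitely many points of $J_t$.

The rest of the law is absolutely continuous. So for almost every remaining $\delta$, all $D_i$ are differentiable at $t=\phi^\uparrow(\delta)$, with $D'(t)>0$ and $D(t)=\delta$. The sum then equals $\delta+\lambda\sum_iD_i'(t)(\tau-v_i)+o(\lambda)$. Hence the quotient tends to $\sum_iv_iD_i'(t)/D'(t)=\E[v(S)\,|\,\phi(S)=t]$.\done

{\sc Proof of Lemma~\ref{basic}.} (a) For $s>0$, Fubini's theorem gives
\begin{equation}\label{deriv}
a_\ell'(s)=\int_{w\perp u,\ \|w\|<s\tan\alpha}f\big(m+(s-\|w\|\cot\alpha)u+w\big)\,dw,
\end{equation}
and $b_\ell'(s)$ is the same integral over $\|w\|>s\tan\alpha$. For bounded $m$ the integrand is $O((1+\|w\|)^{-(d-1+\epsilon)})$. Both integrals are therefore jointly continuous, and they are positive. The case $s<0$ is symmetric.

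(b) The function $d_\ell$ is continuous, vanishes at $0$, is strictly monotone on each side, and has the same limit $\min(F(H_\ell^+),F(H^-_\ell))$ at $\pm\infty$. This gives existence, uniqueness and the value of $q_\ell(\delta)$. Moreover, $d_\ell(s)$ is jointly continuous for $s\in[-\infty,\infty]$. So limit points of $(s^-,s^+)$ solve the two defining equations, whose solution is unique also for $\delta=0,1$. Continuity follows.

(c) For $s\ne0$ we have $A_\ell(-s)\subset B_\ell(s)$, and the difference has positive mass. Hence $a_\ell(-r)<b_\ell(r)\le a_\ell(-l)$, so that $r<l$. Then $b_\ell(-l)>a_\ell(l)>a_\ell(r)$.\done

{\sc Proof of Lemma~\ref{bump}.} Use orthonormal coordinates $(z_1,z_2)$ centered at the foot, in which $L=\{z_2=0\}$ and $e_0=(0,1)$. The nearby half-planes are $\{z_2\le\sigma+\theta z_1\}$, and they have $\xi=(\xi_0+\sigma)/\sqrt{1+\theta^2}$. Expand
\[
\varphi(\xi)-\varphi(\xi_0)=\sum_{k\ge1}\varphi_k(\sigma,\theta),
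\]
where $\varphi_k$ is homogeneous of degree $k$, with coefficients growing at most geometrically in $k$. Here $\varphi_1=\varphi'(\xi_0)\sigma$.

Take an even $C^\infty$ probability density $\omega$ with compact support in $V$. There is a unique polynomial $\pi_k$ of degree at most $k$ with
\[
\int\omega(z_1)\,\pi_k(z_1)\,(\sigma+\theta z_1)^k\,dz_1=\varphi_k(\sigma,\theta),
\]
because this prescribes the moments of $\omega\pi_k$ of orders $0,\ldots,k$. Since $\omega$ is even, $\pi_1=\varphi'(\xi_0)$.

For some $c>0$, the coefficient vector of every polynomial $\pi$ of degree at most $k$ has norm at most $c^{k+1}(\int\omega\pi^2)^{1/2}$. To see this, expand $\pi$ in the Legendre polynomials of an interval on which $\omega$ is bounded below. The inverse of the moment matrix $(\int\omega z_1^{i+j})_{i,j\le k}$ thus has norm at most $c^{2k+2}$, and the coefficients of $\pi_k$ grow at most geometrically. Therefore
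\[
\Pi(z)=\sum_{k\ge1}\pi_k(z_1)\,z_2^k
\]
converges and is analytic for $z_1$ near the support of $\omega$ and $|z_2|$ small.

Let $\chi$ be a smooth cutoff that equals $1$ near $0$ and has sufficiently small support, and put
\[
\kappa(z)=\frac{\partial}{\partial z_2}\big[\omega(z_1)\chi(z_2)\Pi(z)\big].
\]
Then $\int\kappa=0$ and $\kappa(z_1,0)=\varphi'(\xi_0)\omega(z_1)\ge0$. For small $(\sigma,\theta)$, the integral of $\kappa$ over $\{z_2\le\sigma+\theta z_1\}$ equals $\int\omega(z_1)\Pi(z_1,\sigma+\theta z_1)\,dz_1=\sum_k\varphi_k(\sigma,\theta)$.\done

\section{References}
\begin{description}
\item Aussedat, A. (2026): Characterization of measures on the real line that are critically unstable under small shifts. arXiv:2603.00775.
\item Billingsley, P. (1999): {\em Convergence of Probability Measures}, 2nd ed. Wiley.
\item Borell, C. (1974): Convex measures on locally convex spaces. {\em Ark. Mat.} {\bf 12}, 239--252.
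\item Chandler, G. and Polonik, W. (2021): Multiscale geometric feature extraction for high-dimensional and non-Euclidean data with applications. {\em Ann. Statist.} {\bf 49}, 988--1010. arXiv:1811.10178.
\item Chandler, G. and Polonik, W. (2022): Antimodes and graphical anomaly exploration via adaptive depth quantile functions. arXiv:2201.06682.
\item Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2010): Quantile and probability curves without crossing. {\em Econometrica} {\bf 78}, 1093--1125.
\item Chernozhukov, V., Fern\'andez-Val, I. and Luo, Y. (2018): The sorted effects method: discovering heterogeneous effects beyond their averages. {\em Econometrica} {\bf 86}, 1911--1938.
\item Dette, H., Kroll, M. and Volgushev, S. (2026): Limiting properties of monotone rearrangements of estimators when the truth is flat. arXiv:2608.25811.
\item Einmahl, J.H.J. and Mason, D.M. (1992): Generalized quantile processes. {\em Ann. Statist.} {\bf 20}, 1062--1078.
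\item Jankowski, H.K. and Wellner, J.A. (2009): Estimation of a discrete monotone distribution. {\em Electron. J. Stat.} {\bf 3}, 1567--1605.
\item Massart, P. (1990): The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\em Ann. Probab.} {\bf 18}, 1269--1283.
\item Mass\'e, J.-C. (2004): Asymptotics for the Tukey depth process, with an application to a multivariate trimmed mean. {\em Bernoulli} {\bf 10}, 397--419.
\item Mossino, J. and Temam, R. (1981): Directional derivative of the increasing rearrangement mapping and application to a queer differential equation in plasma physics. {\em Duke Math. J.} {\bf 48}, 475--495.
\item van der Vaart, A.W. and Wellner, J.A. (1996): {\em Weak Convergence and Empirical Processes.} Springer.
\end{description}
\end{document}
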